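\documentclass[aps,pra,amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\AGP}{\mathrm{AGP}}
\newcommand{\BCS}{\mathrm{BCS}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Nex}{N_{\mathrm{ex}}}

\begin{document}

\title{Correlating AGP to the exact pairing ground state with almost linear circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A circuit for a correlated ground state should come with a bound on its cost and a bound on its error. For the pairing Hamiltonian with $M$ levels, unitary correlators built on the antisymmetrized geminal power (AGP) are accurate in small simulations, but they use order $M^2$ gates and carry no guarantee. We prove that the exact ground state can be prepared to any inverse polynomial error with $M^{1+o(1)}$ gates and depth $M^{o(1)}$. The bound is uniform over all fillings and all attractive couplings, and it also holds at every fixed repulsive coupling. The exponent of the gate count is optimal. The main ingredients are an explicit two-body parent Hamiltonian whose gap is within logarithmic factors of its local strength, and a proof that AGP keeps a size-independent overlap with the exact ground state throughout the superconducting regime.
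\end{abstract}

\maketitle

\section{Introduction}

Most quantum algorithms for strongly correlated fermions begin with a reference state and then correlate it. Their cost depends on how close the reference is to the ground state and on how expensive the remaining correction is. These two quantities are usually estimated from small simulations, which say little about large systems.

A standard test case is the pairing, or reduced Bardeen--Cooper--Schrieffer (BCS), Hamiltonian with equally spaced levels. In units of the level spacing it reads
\begin{equation}\label{eq:H}
\hat H=\sum_{p=1}^M p\,\mathbf N_p-G\sum_{p,q=1}^M\mathbf P_p^\dagger\mathbf P_q ,
\end{equation}
where $\mathbf P_p^\dagger$ creates a pair in level $p$ and $\mathbf N_p$ counts the fermions there. We work at seniority zero with $N$ pairs, $1\le N\le M-1$. The model is integrable \cite{richardson,dps}, yet single-reference coupled cluster fails for it at strong attraction \cite{henderson}. The number-projected BCS state, or AGP, is a better reference, and its accuracy has been studied numerically \cite{sandulescu,dpe}.

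Khamoshi, Evangelista and Scuseria \cite{kes} implemented AGP by number projection, with depth, CNOT count and number of measurements linear in $M$. They correlated it with a variational pair-hopper circuit, for a total of $M+3M(M-1)/2$ CNOTs, and recovered over 99\% of the correlation energy for $M=6$ and $12$. Later work replaced the projection by post-selection \cite{kces} or by a deterministic circuit with $O(M^2)$ gates \cite{kds}. Adiabatic evolution \cite{wbl} and phase estimation on projected BCS states \cite{lacroix} have also been applied to this model.

The closest work on provable cost is that of Lutz \emph{et al.} \cite{lutz}. They form a parent Hamiltonian from the conserved charges and obtain polynomial depth for every eigenstate, under two assumptions. One is a gap of order $1/M$, which they observe numerically. The other is that the Bethe equations can be solved efficiently. We know of no earlier proof of a subquadratic cost for the ground state, or of a size-independent overlap with AGP.

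In this paper we prove both. Circuits consist of arbitrary one- and two-qubit gates, with all-to-all connectivity and ancillas.

\begin{theorem}\label{thm:main}
Let $\kappa=\max\{1,-G\}$ and $0<\varepsilon<1/2$. For all $M$, $N$ and real $G$ there is a circuit of depth at most
\begin{equation}\label{eq:cost}
D=\kappa^2\exp\!\Big(C\sqrt{\ln(\kappa M/\varepsilon)}\Big),
\end{equation}
with at most $MD$ gates, whose output on $M$ designated qubits has fidelity at least $1-\varepsilon$ with a ground state of $\hat H$. Here $C$ is an absolute constant.
\end{theorem}

\begin{theorem}\label{thm:overlap}
There is an absolute constant $C_0$ with the following property. Suppose $G>0$ and the BCS equations have a solution whose gap $\Delta$ satisfies $\min\{\Delta,N,M-N\}\ge C_0$. Then the corresponding normalized AGP and the exact ground state $\psi$ satisfy $|\langle\psi|\AGP\rangle|^2\ge1/20$.
\end{theorem}

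At half filling and fixed $G>0$, the gap $\Delta$ grows linearly in $M$, so Theorem~\ref{thm:overlap} covers the thermodynamic limit. The circuits need neither variational optimization nor a solution of the Bethe equations. Section~\ref{sec:theory} develops the tools and proves Theorem~\ref{thm:overlap}. Section~\ref{sec:app} applies them to each correlation regime and proves Theorem~\ref{thm:main}.

\section{Theory}\label{sec:theory}

Filtering with $\hat H$ itself is slow, because a single level can carry energy of order $M$ while the gap may be of order one. Our plan is to filter with a different combination of the conserved charges. Sections~\ref{sub:charges}--\ref{sub:parent} construct this combination. Sections~\ref{sub:agp} and \ref{sub:overlap} show that AGP is a good input to the filter, and Sec.~\ref{sub:circuits} gives the circuits. Throughout, $L=1+\ln M$, and $C$ and $c$ denote positive absolute constants that may change from line to line.

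\subsection{Pairs, qubits and conserved charges}\label{sub:charges}

As in Ref.~\cite{kes}, qubit $p$ is $\ket0$ or $\ket1$ when level $p$ is empty or full, and we put $n_p=\mathbf N_p/2$. The \emph{sector} is the span of the strings with $N$ ones. The Hartree--Fock state $\ket\HF$ fills the first $N$ levels, and $\Nex=\sum_{p>N}n_p$.

Let $W_{pq}$ swap two qubits, and set $h=2/G$. The charges
\begin{equation}
R_p=h\,n_p+\sum_{q\ne p}\frac{1-W_{pq}}{p-q}
\end{equation}
commute with each other \cite{crs} and sum to $hN$ in the sector. For a real vector $f$ write
\begin{equation}\label{eq:Rf}
R[f]=\sum_pf_pR_p=h\sum_pf_pn_p+\sum_{p<q}\frac{f_p-f_q}{p-q}(1-W_{pq}).
\end{equation}
The choice $f_p=p$ gives $\hat H/G$, up to a constant in the sector. The terms of $R[f]$ that touch any one qubit have total norm $O(J)$, where $J=(|h|+L)\max_p|f_p|$. We call $J$ the \emph{local strength}.

Let $A_{pq}=1/(p-q)$ with $A_{pp}=0$, and let $a_p=\sum_qA_{pq}$. Then $a_{p+1}-a_p=1/p+1/(M-p)$. The charges obey the known quadratic identity \cite{quadratic}
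\begin{equation}
R_p^2=(h+a_p)R_p-(AR)_p .
\end{equation}
It can be checked by putting $\pi_{pq}=1-W_{pq}$ and using $\pi_{pq}^2=2\pi_{pq}$, $\{n_p,\pi_{pq}\}=n_p-n_q+\pi_{pq}$ and $\{\pi_{pq},\pi_{pr}\}=\pi_{pq}+\pi_{pr}-\pi_{qr}$.

For any real numbers $c_p$, the shifted operators $d_p=R_p-c_p$ therefore satisfy
\begin{equation}\label{eq:quad}
d_p(\beta_p-d_p)=(Ad)_p-\rho_p,\qquad \beta_p=h+a_p-2c_p,
\end{equation}
where the $\rho_p$ are numbers. The same equations hold for the eigenvalues of the $d_p$ on any joint eigenvector.

\subsection{Separating the ground state from the excited states}\label{sub:sep}

From here to the end of Sec.~\ref{sub:overlap} we take $h>0$. By the Perron--Frobenius theorem, the ground state $\psi$ in the sector is unique and has positive amplitudes. It is thus a joint eigenvector, $R_p\psi=\lambda_p\psi$. We call the joint eigenvectors in the sector that are orthogonal to $\psi$ \emph{excited}, and write $\lambda_p'$ for their eigenvalues. Define
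\begin{equation}\label{eq:m}
m(h)=\max\{3,\,h-8L\}\ge\tfrac3{17}(1+h/L).
\end{equation}

\begin{lemma}\label{lem:sep}
Every excited state has an index $p$ with $\lambda'_{p+1}-\lambda'_p\ge m(h)$, whereas $\lambda_1\ge\dots\ge\lambda_M$. In particular, $\sum_p(\lambda'_p-\lambda_p)^2\ge m(h)^2/2$.
\end{lemma}

\begin{proof}
Put $\Theta_p=R_{p+1}-R_p$ and $W=W_{p,p+1}$. The part of $\Theta_p$ that commutes with $W$ is
\begin{equation}
\tfrac12(\Theta_p+W\Theta_pW)=2(1-W)-\frac12\sum_{q\ne p,p+1}\frac{2-W_{pq}-W_{p+1,q}}{(p-q)(p+1-q)} .
\end{equation}
The denominators are positive, and their reciprocals sum to at most $2$. On the subspace $W=1$ this operator is nonpositive. On the subspace $W=-1$ the two qubits form a singlet, so $W_{pq}+W_{p+1,q}=1$ and the operator is at least $3$. The latter subspace has dimension $k=\binom{M-2}{N-1}$. By the min--max principle, $\Theta_p$ has $k$ eigenvalues that are at least $3$, and all its other eigenvalues are nonpositive.

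Next, $\|\Theta_p-h(n_{p+1}-n_p)\|\le8L$, and exactly $k$ strings have $(n_p,n_{p+1})=(0,1)$. Hence the $k$ positive eigenvalues are also at least $h-8L$. Moreover, their spectral projector $\Pi_p$ tends to the projector on those strings as $h\to\infty$.

The gap $(0,3)$ makes $\Pi_p$ continuous in $h$. The projector $\Pi=\prod_p(1-\Pi_p)$ therefore has constant rank, and it tends to $\ket\HF\bra\HF$. So its rank is one. Finally, $\|\Pi\psi\|\in\{0,1\}$ is continuous in $h$ and tends to $1$. Thus $\Pi=\ket\psi\bra\psi$, which is the claim.
\end{proof}

For the attractive ground state, Lemma~\ref{lem:sep} shows that the parent Hamiltonian $\sum_p(R_p-\lambda_p)^2$ of Ref.~\cite{lutz} has a gap of at least $9/2$ within the sector. We next remove the unknown $\lambda_p$ from the construction.

\subsection{An explicit two-body parent Hamiltonian}\label{sub:parent}

Define $f$ by $f_1=0$ and
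\begin{equation}\label{eq:f}
f_{k+1}-f_k=\begin{cases}\dfrac1k+\dfrac1{M-k}+\dfrac1{|k-N|},&k\ne N,\\[2mm] h+2,&k=N.\end{cases}
\end{equation}

\begin{lemma}\label{lem:parent}
In the sector, $R[f]$ has the unique ground state $\psi$ and a gap $\gamma\ge m(h)^2/4$. Its local strength satisfies $J/\gamma=O(L^2)$, uniformly in $h>0$ and $N$.
\end{lemma}

\begin{proof}
We first show that moving a pair upward cannot increase an amplitude of $\psi$. Consider the cone of nonnegative vectors $\phi$ such that $\phi(x)\ge\phi(W_{pq}x)$ whenever $p<q$ and $(x_p,x_q)=(1,0)$. For a large constant $\Gamma$, multiplication by $\Gamma-h\sum_ppn_p$ preserves this cone.

So does the operator $1+\sum_{i<j}W_{ij}$. Indeed, it commutes with $W_{pq}$, so we apply it to $(1-W_{pq})\phi$ and evaluate at such a string $x$. The only term that can be negative comes from the swap of $p$ and $q$, and it cancels against the identity. The sum of our two operators is a constant minus $\hat H/G$. Power iteration from the uniform vector now shows that $\psi$ lies in the cone.

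For $q\le N<p$, let $w_{qp}$ be the amplitude of the excitation $q\to p$ of $\ket\HF$, divided by the amplitude of $\ket\HF$. Then $0<w_{qp}\le1$, and $w_{qp}$ is nondecreasing in $q$ and nonincreasing in $p$. Projecting the eigenvalue equations onto $\ket\HF$ gives
\begin{equation}
\lambda_p=\sum_{q\le N}\frac{1-w_{qp}}{p-q}\quad(p>N),\qquad
\lambda_q=h-\sum_{p>N}\frac{1-w_{qp}}{p-q}\quad(q\le N).
\end{equation}
By this monotonicity, the terms containing $w$ can only lower $\lambda_k-\lambda_{k+1}$ when $k\ne N$. The remaining terms telescope. Hence
\begin{equation}\label{eq:steps}
\lambda_k-\lambda_{k+1}\le\frac1{|k-N|}\quad(k\ne N),\qquad \lambda_N-\lambda_{N+1}\le h .
\end{equation}

Now take an excited state, and put $d_p=\lambda_p'-\lambda_p$ and $z_k=\sum_{p>k}d_p$. The operator $\sum_{p>k}R_p$ has nonpositive off-diagonal entries. Its positive eigenvector $\psi$ therefore belongs to its lowest eigenvalue, so $z_k\ge0$.

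Use Eq.~\eqref{eq:quad} with $c_p=\lambda_p$, for which $\rho_p=0$, and sum over $p$. Since $\sum_pd_p=0$, summation by parts gives
\begin{equation}
\sum_pd_p^2=\sum_p(h+2a_p-2\lambda_p)d_p
=2\sum_{k=1}^{M-1}\Big(\frac1k+\frac1{M-k}+\lambda_k-\lambda_{k+1}\Big)z_k\le2\sum_pf_pd_p .
\end{equation}
The inequality follows from Eq.~\eqref{eq:steps}. Its right side is twice the excitation energy in $R[f]$, so Lemma~\ref{lem:sep} gives the gap. Finally, $J=O((h+L)^2)$, and Eq.~\eqref{eq:m} gives the ratio.
\end{proof}

\subsection{Action of the charges on AGP}\label{sub:agp}

Write $\xi_p=p-\mu$, $E_p=\sqrt{\xi_p^2+\Delta^2}$ and $v_p^2=1-u_p^2=(1-\xi_p/E_p)/2$, with $u_p,v_p>0$. The BCS equations are
\begin{equation}\label{eq:bcs}
\sum_p\frac1{E_p}=h,\qquad\sum_pv_p^2=N .
\end{equation}
Let $\ket\BCS=\bigotimes_p(u_p\ket0+v_p\ket1)$, and let $\ket\AGP$ be its normalized projection onto the sector.

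The variance of the pair number in $\ket\BCS$ is $\sigma^2=\sum_pu_p^2v_p^2=\sum_p\Delta^2/(4E_p^2)$. It satisfies
\begin{equation}\label{eq:sigma}
\min\Big\{\frac N4,\frac{M-N}4,\frac{3(\Delta-1)}{16}\Big\}\le\sigma^2\le\frac{1+\pi\Delta}4 .
\end{equation}
The upper bound is an integral comparison. The lower bound is immediate if all $v_p^2\le3/4$ or all $v_p^2\ge1/4$. Otherwise $v_p^2$ crosses the interval $[1/4,3/4]$ in steps of at most $1/(2\Delta)$, which gives the third term.

Define
\begin{equation}
\chi_p=\frac{n_p-v_p^2}{u_pv_p},\qquad s_{pq}=v_pu_q-u_pv_q,\qquad \bar s_{pq}=u_pu_q+v_pv_q .
\end{equation}
In $\ket\BCS$, the $\chi_p$ are independent with mean zero and variance one. Expanding the two-qubit singlet in the basis generated by $\chi_p$ and $\chi_q$ gives
\begin{equation}
(1-W_{pq})\ket\BCS=\big[s_{pq}^2(1+\chi_p\chi_q)+s_{pq}\bar s_{pq}(\chi_p-\chi_q)\big]\ket\BCS .
\end{equation}
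We have $s_{pq}\bar s_{pq}=-\Delta(p-q)/(2E_pE_q)$. After division by $p-q$, the last term is therefore $(n_q-v_q^2)/E_p-(n_p-v_p^2)/E_q$. Summing over $q$ and using Eq.~\eqref{eq:bcs}, we obtain
\begin{equation}\label{eq:action}
(R_p-c_p)\ket\BCS=\Big[\frac{\hat N-N}{E_p}+\chi_p\sum_{q\ne p}\frac{s_{pq}^2}{p-q}\chi_q\Big]\ket\BCS,
\qquad c_p=hv_p^2+\sum_{q\ne p}\frac{s_{pq}^2}{p-q},
\end{equation}
where $\hat N=\sum_pn_p$. All the operators here commute with the number projection. Equation~\eqref{eq:action} thus holds for $\ket\AGP$ as well, with the first term in the bracket absent. From now on $c_p$ has this meaning.

The coefficients are controlled by a single function. Extend $E$ to real arguments, and put $\omega(x)=\operatorname{arcsinh}[(x-\mu)/\Delta]$, so that $\omega'=1/E$. Define
\begin{equation}
t(x,q)=\tanh\frac{\omega(x)+\omega(q)}2,\qquad b(x)=\sum_q\frac{t(x,q)}{E_q},\qquad b'(x)=\sum_q\frac{1-t(x,q)^2}{2E(x)E_q}.
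\end{equation}
For $p\ne q$ we have $t(p,q)=(E_p-E_q)/(p-q)$ and $2s_{pq}^2=1-(\xi_p\xi_q+\Delta^2)/(E_pE_q)$. These give
\begin{equation}
\frac{s_{pq}^2}{p-q}=\frac1{2E_q}\Big(\frac{\xi_p}{E_p}-t(p,q)\Big),\qquad
\frac{s_{pq}^2}{(p-q)^2}=\frac{1-t(p,q)^2}{4E_pE_q}.
\end{equation}
The right side of the first identity vanishes at $q=p$. Summing over $q$, we find
\begin{equation}\label{eq:cb}
c_p=\frac{h-b(p)}2,\qquad\beta_p=a_p+b(p),\qquad\sum_{q\ne p}\frac{s_{pq}^4}{(p-q)^2}\le\frac{b'(p)}2 .
\end{equation}

Each summand of $b'$ has logarithmic derivative at most $2/\Delta$ in modulus, both in $x$ and in $q$. Comparing the sum with $\int\operatorname{sech}^2(\omega/2)\,d\omega=4$ gives $b'(x)\le2e^{1/\Delta}/E(x)$. So for $\Delta\ge3$,
\begin{equation}\label{eq:slow}
0<b'(x)\le\frac3{E(x)},\qquad|(\ln b')'|\le\frac2\Delta,\qquad|b(x)-b(x')|\le6\ln\Big(1+\frac{|x-x'|}\Delta\Big).
\end{equation}
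Taking the BCS expectation value of Eq.~\eqref{eq:quad} identifies $\rho_p$ as the squared norm of Eq.~\eqref{eq:action}. Therefore
\begin{equation}\label{eq:rho}
0\le\rho_p\le\sigma^2/E_p^2+b'(p)/2=O(1/\Delta).
\end{equation}

Number projection increases the last sum in Eq.~\eqref{eq:cb} by at most a factor close to one, as we now show.

\begin{lemma}\label{lem:var}
For $\sigma\ge2$, $\ \|(R_p-c_p)\ket\AGP\|^2\le\big(1+O(1/\sigma)\big)\,b'(p)/2$.
\end{lemma}

\begin{proof}
Let $P$ be the distribution of $\hat N$ in $\ket\BCS$. Let $P_I$ be the distribution of the sum with a set $I$ of at most three levels omitted. The characteristic function of $P_I$ has modulus at most $\exp[-2(\sigma^2-3/4)\sin^2(\varphi/2)]$. By Fourier inversion, the $j$th finite differences of $P_I$ are $O(\sigma^{-j-1})$ for $j\le3$.

The distribution $P$ is an average of bounded shifts of $P_I$. For $j\le2$, replacing $P_I$ by $P$, or shifting its argument by a bounded amount, thus changes a $j$th difference by $O(\sigma^{-j-2})$.

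If a sum of independent Bernoulli variables has an integer mean, then that mean is a mode \cite{darroch}. Chebyshev's inequality now gives $P(N)\ge c/\sigma$. Also, $P''=P(N+1)-2P(N)+P(N-1)$ is nonpositive.

For any function $F$ we have $\langle\chi_qF(n_q)\rangle=u_qv_q[F(1)-F(0)]$. Let $\mathcal P$ be the projector on the sector. For distinct $p,q,r$, the BCS expectation values are then
\begin{equation}
\langle\chi_p^2\chi_q^2\mathcal P\rangle=P(N)+O(\sigma^{-2}),\qquad
\langle\chi_p^2\chi_q\chi_r\mathcal P\rangle=u_qv_qu_rv_r\big[P''+O(\sigma^{-4})\big].
\end{equation}
Put $\alpha_q=s_{pq}^2/(p-q)$, and sum the second expression against $\alpha_q\alpha_r$ over $q\ne r$. The term with $P''$ is at most $|P''|\sum_q\alpha_q^2=O(\sigma^{-3})\sum_q\alpha_q^2$, because the full square enters with a nonpositive sign. The error term is at most $O(\sigma^{-4})\,\sigma^2\sum_q\alpha_q^2$ by Cauchy--Schwarz. Divide by $P(N)$ and use Eq.~\eqref{eq:cb}.
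\end{proof}

\subsection{Overlap of AGP with the exact ground state}\label{sub:overlap}

We prove Theorem~\ref{thm:overlap} by constructing a nonnegative operator $\hat K$ whose mean in AGP is smaller than its value on every excited state. In this subsection, $o(1)$ denotes a quantity that tends to zero as $C_0\to\infty$, uniformly in everything else. By Eq.~\eqref{eq:sigma}, both $1/\sigma$ and $1/\Delta$ are $o(1)$.

Interpolate $a_p$ linearly. Let $x_0\in[1,M]$ minimize the modulus of the increasing function $a(x)+b(x)$, and set $y(x)=b(x)-b(x_0)$. Since $a$ is increasing,
\begin{equation}\label{eq:sign}
y(p)>0\ \Rightarrow\ \beta_p\ge y(p),\qquad y(p)<0\ \Rightarrow\ \beta_p\le y(p).
\end{equation}
Define
\begin{equation}
\Lambda_0=\frac3{\sqrt2},\qquad\Lambda(x)=\max\{\Lambda_0,|y(x)|\},\qquad\hat K=\sum_p\frac{(R_p-c_p)^2}{\Lambda(p)^2}.
\end{equation}
Equation~\eqref{eq:slow} gives
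\begin{equation}\label{eq:Lam}
\Lambda(x')/\Lambda(x)\le1+3\ln(1+|x-x'|/\Delta).
\end{equation}
Thus $b'/\Lambda^2$ changes by a factor $1+o(1)$ over a unit interval. By Lemma~\ref{lem:var}, for large $C_0$,
\begin{equation}\label{eq:mean}
\bra\AGP\hat K\ket\AGP\le\frac{1+o(1)}2\int_{-\infty}^\infty\frac{dy}{\max\{\Lambda_0^2,y^2\}}=\frac{2\sqrt2}3+o(1)\le0.945 .
\end{equation}

\begin{lemma}\label{lem:K}
For large $C_0$, the eigenvalue of $\hat K$ on every excited state exceeds $0.995$.
\end{lemma}

\begin{proof}
Suppose instead that $d_q=\lambda_q'-c_q$ satisfies
\begin{equation}\label{eq:assume}
\sum_qd_q^2/\Lambda(q)^2\le0.995 .
\end{equation}
The $c_q$ are decreasing, so Lemma~\ref{lem:sep} gives an index $p$ with $d_{p+1}-d_p\ge3$. Then $d_p^2+d_{p+1}^2\ge\Lambda_0^2$. If $|y(p)|\le\Lambda_0$, these two terms alone contribute at least $1-o(1)$ to Eq.~\eqref{eq:assume}, a contradiction. So we may assume that $\Lambda:=\Lambda(p)=|y(p)|$.

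Fix a large integer $r$, to be chosen before $C_0$. For $|q-p|\le r^2$ we have $y(q)=y(p)+o(1)$. For these $q$, Eq.~\eqref{eq:assume} gives $|d_q|\le(0.9975+o(1))\Lambda$. By Eq.~\eqref{eq:sign}, all the numbers $\beta_q-d_q$ in this range have the sign of $y(p)$, and
\begin{equation}\label{eq:margin}
|\beta_q-d_q|\ge\eta\Lambda,\qquad\eta=0.002 .
\end{equation}

We first show that $\Omega=\sum_{|q-p|\le r}d_q^2$ is small compared with $\Lambda^2$. Let $\zeta_q$ equal $1$ for $|q-p|\le r$, equal $0$ for $|q-p|\ge r^2$, and equal $2-\ln|q-p|/\ln r$ in between. Then
\begin{equation}\label{eq:cut}
\sum_{q\ne q'\in\mathbb Z}\Big(\frac{\zeta_q-\zeta_{q'}}{q-q'}\Big)^2\le\frac C{\ln r}.
\end{equation}
To see this, consider two points at distances $1\le j<k$ from $p$. Their values of $\zeta$ differ by at most $\ln(k/j)/\ln r$, and they agree if $j\ge r^2$. Now use $\sum_{k>j}\ln^2(k/j)/(k-j)^2\le C/j$ and sum over $j<r^2$. The point $p$ contributes no more than its neighbors do.

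Multiply Eq.~\eqref{eq:quad} at $q$ by $\zeta_qd_q$ and sum. The antisymmetry of $A$ gives
\begin{equation}
\sum_q\zeta_qd_q^2(\beta_q-d_q)=\frac12\sum_{q\ne q'}\frac{\zeta_q-\zeta_{q'}}{q-q'}d_qd_{q'}-\sum_q\zeta_q\rho_qd_q .
\end{equation}
The left side has modulus at least $\eta\Lambda\Omega$. The last sum is $o(1)\Lambda$ by Eq.~\eqref{eq:rho}. By Cauchy--Schwarz and Eq.~\eqref{eq:assume}, the double sum has modulus at most
\begin{equation}
\Big[\sum_{q\ne q'}\Big(\frac{\zeta_q-\zeta_{q'}}{q-q'}\Big)^2\Lambda(q)^2\Lambda(q')^2\Big]^{1/2}\le\Lambda^2\Big(\frac C{\sqrt{\ln r}}+o(1)\Big).
\end{equation}
Here we inserted Eq.~\eqref{eq:Lam} and applied dominated convergence to Eq.~\eqref{eq:cut} as $\Delta\to\infty$. Since $\Lambda>2$, it follows that
\begin{equation}\label{eq:Omega}
\Omega/\Lambda^2\le C/\sqrt{\ln r}+o(1).
\end{equation}

Finally, choose $q\in\{p,p+1\}$ with $|d_q|\ge3/2$. Equations~\eqref{eq:quad} and \eqref{eq:margin} give $\frac32\eta\Lambda\le|(Ad)_q|+o(1)$. By Cauchy--Schwarz, the levels within distance $r$ of $p$ contribute at most $C\sqrt\Omega$ to $|(Ad)_q|$. The other levels contribute at most $C\Lambda/\sqrt r$, by Eqs.~\eqref{eq:assume} and \eqref{eq:Lam}, once $\Delta\ge r$. With Eq.~\eqref{eq:Omega} we obtain
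\begin{equation}
\tfrac32\eta\le C(\ln r)^{-1/4}+Cr^{-1/2}+o(1).
\end{equation}
This is false if we take $r$ large and then $C_0$ large.
\end{proof}

Expand AGP in joint eigenvectors. Equation~\eqref{eq:mean} and Lemma~\ref{lem:K} show that its total weight on excited states is at most $0.945/0.995<0.95$. This proves Theorem~\ref{thm:overlap}.

\subsection{AGP and the parent Hamiltonian on a quantum computer}\label{sub:circuits}

We need two circuit primitives, which we assemble from known techniques.

\begin{lemma}\label{lem:prep}
A state in the sector within distance $0.011$ of $\ket\AGP$ can be prepared with $O(ML^2)$ gates and depth $O(L^2)$.
\end{lemma}

\begin{proof}
We distribute the pairs down a balanced binary tree on the levels, as B\"artschi and Eidenbenz do for Dicke states \cite{be}. Call a string \emph{typical} if the pair count of every block $B$ of the tree is within $\sqrt{C|B|L}$ of its BCS mean. Hoeffding's inequality and $P(N)\ge1/(M+1)$ show that, for a suitable $C$, atypical strings have weight at most $10^{-4}$ in AGP. We prepare the normalized restriction of AGP to typical strings.

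In the corresponding probability distribution, the configuration inside a block is independent of the outside once the count of that block is given. The probabilities of each split are computable by dynamic programming. Controlled on the count of $B$, prepare the count of its left half with the square roots of these probabilities as amplitudes. Then subtract it from the parent register in place. At the leaves the registers hold the $n_p$, and no garbage remains.

Controlled state preparation with $i$ control and $j$ target qubits takes $O(2^{i+j})$ gates and depth $O(i+j)$, using $O(2^{i+j})$ ancillas \cite{yz}. After subtracting the known offsets of the two windows, we have $2^{i+j}=O(|B|L)$. Summing over the $O(L)$ layers of the tree gives the result.
\end{proof}

\begin{lemma}\label{lem:measure}
Let $R[f]$, for any real $f$ and either sign of $h$, have local strength $J$, and let $0<\gamma\le J$. Phase estimation of $R[f]$ to accuracy $\gamma/4$, with failure probability and circuit error at most $\epsilon$, can be implemented in depth
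\begin{equation}
D'=\frac J\gamma\exp\Big(C\sqrt{\ln\frac{MJ}{\gamma\epsilon}}\Big)
\end{equation}
with at most $MD'$ gates.
\end{lemma}

\begin{proof}
Phase estimation with median amplification uses polylogarithmically many controlled evolutions, each for a time $T=O(1/\gamma)$. Up to a constant, $R[f]=K_X+K_Y+K_Z$, where each part contains one type of Pauli matrix.

In its own eigenbasis, the two-body term of each part is proportional to $\sum_pf_pz_p(Az)_p$, with $z_p=\pm1$. The vector $Az$ is a convolution. To logarithmically many bits, it is obtained from a constant number of multiplications of integers with $M$ times logarithmically many bits. Such multiplications have circuits of nearly linear size and logarithmic depth \cite{ss}. We compute the eigenvalue reversibly, apply the controlled phase, and uncompute. Each controlled exponential thus has polylogarithmic depth and $M$ times polylogarithmic size. Fast Trotter steps for long-range couplings were developed in Ref.~\cite{lstt}.

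We use Suzuki's formula $S(\tau)$ of even order $\ell$ \cite{suzuki}. It has $\Upsilon\le6\cdot5^{\ell/2-1}$ factors, with coefficients of modulus at most one. We bound its error as in Ref.~\cite{trotter}, keeping track of $\ell$. The generator $iS'S^\dagger$ is a sum of $\Upsilon$ repeatedly conjugated parts, and it equals $R[f]+O(\tau^\ell)$, with the constant dropped. Expand the conjugations from the inside out, to total order $\ell$. The remainder is at most $\Upsilon(\Upsilon\tau)^\ell/\ell!$ times the largest norm of a nested commutator of $\ell+1$ parts.

Each commutator enlarges the support of a term by at most one qubit. That norm is therefore at most $M(\ell+1)!\,(CJ)^{\ell+1}$, and one step has error at most $M(C\Upsilon J\tau)^{\ell+1}$. For error $\epsilon'$ over time $T$, it suffices to take $\lceil C\Upsilon JT(C\Upsilon MJT/\epsilon')^{1/\ell}\rceil$ steps. Choose $\epsilon'$ to be $\epsilon$ divided by the number of evolutions, and choose $\ell$ of order $\sqrt{\ln(MJ/\gamma\epsilon)}$.
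\end{proof}

\section{Application}\label{sec:app}

In this section we prove Theorem~\ref{thm:main}. The case $G=0$ is trivial. In each other regime we describe a \emph{run} that ends with a measurement of a gapped parent Hamiltonian and produces $\psi$ with probability at least $1/25$.

Two of the regimes follow a path of ground states by repeated measurement \cite{zeno}. Suppose that $\psi_0=\ket\HF,\psi_1,\dots,\psi_n=\psi$ are ground states of gapped parent Hamiltonians, and that
\begin{equation}\label{eq:zeno}
\sum_j\|\psi_{j+1}-\psi_j\|^2\le1/4 .
\end{equation}
We measure these Hamiltonians in turn, each to a quarter of its gap, with failure probability $\epsilon$. After step $j$, the measurement records of $\psi_j$ and of any excited eigenvector have overlap at most $2\sqrt\epsilon$. The population of $\psi_{j+1}$ is then at least $|\langle\psi_{j+1}|\psi_j\rangle|^2$ times that of $\psi_j$, minus $4\sqrt\epsilon$. The final population is at least $3/4-4n\sqrt\epsilon$, which exceeds $1/2$ for $\epsilon\le c/n^2$.

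\subsection{The superconducting regime}

Assume $N,M-N\ge C_0$. For each $\Delta>0$, the number equation in Eq.~\eqref{eq:bcs} has a unique solution $\mu$, and the gap equation then defines $h(\Delta)$. This function is continuous and at most $M/\Delta$. Put $h_0=h(C_0)$. Every $h\in(0,h_0]$ arises from some $\Delta\ge C_0$.

For such $h$, a run prepares the state of Lemma~\ref{lem:prep} and measures the parent Hamiltonian of Lemma~\ref{lem:parent} once. By Theorem~\ref{thm:overlap}, the population of $\psi$ is at least $(20^{-1/2}-0.011)^2>1/25$.

\subsection{The remaining attractive couplings}

It remains to treat $h>h_0$, and all $h>0$ when $\min\{N,M-N\}<C_0$. Define
\begin{equation}
V=\sum_{q\le N<p}\frac{1-W_{pq}}{p-q},\qquad e_0=\bra\HF V\ket\HF=\sum_{q\le N<p}\frac1{p-q}.
\end{equation}
Let $e(h)=\sum_{p>N}\lambda_p$, which is the ground energy of $h\Nex+V$. Then $0\le e(h)\le e_0$ and $e'(h)=\langle\Nex\rangle\ge0$. We claim that, in the present regime,
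\begin{equation}\label{eq:deficit}
e_0-e(h)=O(L).
\end{equation}

If $\min\{N,M-N\}<C_0$, this follows from $e_0\le C_0L$. Otherwise it suffices to prove it at $h_0$, where $\Delta=C_0$ and $\sigma=O(1)$.

Sum Eq.~\eqref{eq:action} for AGP over $p>N$. The terms with both indices above $N$ cancel. The result has squared norm at most $P(N)^{-1}\sum_{q\le N<p}(p-q)^{-2}=O(L)$. Projecting onto $\psi$ and using Theorem~\ref{thm:overlap} gives $|e(h_0)-\sum_{p>N}c_p|=O(\sqrt L)$.

Next, $1-s_{pq}^2=\bar s_{pq}^2\le2(u_q^2+v_p^2)$, so
\begin{equation}
e_0-\sum_{p>N}c_p\le\sum_{q\le N<p}\frac{2(u_q^2+v_p^2)}{p-q}\le4L\bar n,\qquad\bar n=\sum_{p>N}v_p^2=\sum_{q\le N}u_q^2 .
\end{equation}
Either $v_p^2\le1/2$ for all $p>N$, or $u_q^2\le1/2$ for all $q\le N$. In both cases $\bar n\le2\sigma^2=O(1)$. This proves Eq.~\eqref{eq:deficit}.

Now differentiate the eigenvalue equations with respect to $h$. This gives $(R_p-\lambda_p)\psi'=-(n_p-\langle n_p\rangle)\psi$, with $\psi'\perp\psi$. By Lemma~\ref{lem:sep},
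\begin{equation}\label{eq:speed}
\tfrac12m(h)^2\|\psi'\|^2\le\sum_p\langle n_p\rangle(1-\langle n_p\rangle)\le2e'(h).
\end{equation}
Take $n$ equal steps in the variable $(1+h/L)^{-1}$, starting from $h=\infty$, where $\psi=\ket\HF$. By Eq.~\eqref{eq:m}, the integral of $m(h)^{-2}$ over each step is $O(L/n)$. Cauchy--Schwarz and Eq.~\eqref{eq:speed} then bound the sum in Eq.~\eqref{eq:zeno} by $O(L/n)\,[e_0-e(h)]=O(L^2/n)$. A run therefore needs $O(L^2)$ measurements of the parent Hamiltonians of Lemma~\ref{lem:parent}.

\subsection{The repulsive regime}

Let $g=-G/2>0$, and consider the operator
\begin{equation}
Q(g)=\frac12\Big[\sum_{p>N}n_p+\sum_{q\le N}(1-n_q)\Big]-gV
\end{equation}
on all $2^M$ strings. In the sector it equals $-g\sum_{p>N}R_p$, which has local strength $1+gL$.

We use the following theorem of Bravyi, Gosset, Liu and Wong \cite{bglw}. A weaker constant was obtained independently by Rayudu and Takahashi \cite{rt}. If $J^z_{ij}\ge\max\{|J^x_{ij}|,|J^y_{ij}|\}$ and $\mu_0>0$, then
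\begin{equation}
-\sum_{i<j}(J^x_{ij}X_iX_j+J^y_{ij}Y_iY_j+J^z_{ij}Z_iZ_j)-\mu_0\sum_iZ_i
\end{equation}
has a unique ground state and a gap of at least $2\mu_0$.

Conjugation by $Y_1\cdots Y_N$ brings $Q(g)$ to this form, up to a constant. The field is $\mu_0=1/4$, and $J^x=-J^y=J^z=g/[2(p-q)]$ for $q\le N<p$. So $Q(g)$ has a gap of at least $1/2$. Its ground state $\psi(g)$ is continuous and equals $\ket\HF$ at $g=0$, so it stays in the sector. Being nondegenerate, it is an eigenvector of $\hat H$. We must still show that its energy is the lowest.

\begin{lemma}\label{lem:rep}
For every $g>0$, the state $\psi(g)$ is a ground state of $\hat H$ in the sector.
\end{lemma}

\begin{proof}
We adapt the Marshall--Lieb--Mattis sign argument \cite{mlm}. Let $\mathbf S=\sum_p\mathbf S_p$ be the total pseudospin, with $S_p^z=n_p-1/2$. For a real vector $\phi$ in the sector and any string $x$, define
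\begin{equation}
\Phi_x(\theta)=(-1)^{\Nex(x)}\bra xe^{-i\theta S^y}\ket\phi .
\end{equation}
Let $\mathcal C$ be the closed cone of those $\phi$ with $\Phi_x(\theta)\ge0$ for all $x$ and all $\theta\in[0,\pi]$.

The cone contains $\ket\HF$. It also contains every state obtained from $\ket\HF$ by replacing disjoint pairs $\ket{1_q0_p}$, $q\le N<p$, by singlets $\ket{1_q0_p}-\ket{0_q1_p}$. These states span the sector, by triangularity in $\Nex$.

In the sector, $\hat H/2=H_1+g\mathbf S^2$ up to a constant, where $H_1=\sum_p(p-N-\frac12)S_p^z$. We show that the exponentials of both terms preserve $\mathcal C$.

After the rotation, $e^{-\tau H_1}$ becomes a tensor product of the matrices
\begin{equation}
\exp\big[-\tau(p-N-\tfrac12)(\cos\theta\,S_p^z+\sin\theta\,S_p^x)\big].
\end{equation}
Once the signs $(-1)^{\Nex}$ are included, their entries are nonnegative for $\tau\ge0$. So $e^{-\tau H_1}$ preserves $\mathcal C$.

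Let $k=N-M/2$, and let $k_x$ be the value of $S^z$ on $x$. The differential equation for Wigner's $d$ functions \cite{vmk} shows that, under $e^{-\tau\mathbf S^2}$,
\begin{equation}
\partial_\tau\Phi_x=\partial_\theta^2\Phi_x+\cot\theta\,\partial_\theta\Phi_x-\frac{k^2+k_x^2-2kk_x\cos\theta}{\sin^2\theta}\,\Phi_x .
\end{equation}
The fraction is nonnegative. Hence $e^{-\tau}\Phi_x$ cannot attain a negative minimum at a time $\tau>0$ and an angle $0<\theta<\pi$.

The same holds at the endpoints. At $\theta=0$, the function $\Phi_x$ vanishes unless $k_x=k$, and at $\theta=\pi$ it vanishes unless $k_x=-k$. In those cases it is even about the endpoint, the fraction stays bounded, and the term with $\cot\theta$ tends to $\partial_\theta^2\Phi_x$. So $e^{-\tau\mathbf S^2}$ preserves $\mathcal C$.

By the Trotter formula, $e^{-\tau\hat H}$ preserves $\mathcal C$. Since $\mathcal C$ spans the sector, the limit $\tau\to\infty$ yields a ground state $\phi\in\mathcal C$ of $\hat H$. Setting $\theta=0$ gives $(-1)^{\Nex(x)}\phi(x)\ge0$.

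With the same signs, $Q(g)$ has nonpositive off-diagonal entries and is irreducible in the sector. So we may take $(-1)^{\Nex(x)}\psi(x)>0$ for every $x$ in the sector. Thus $\langle\psi|\phi\rangle>0$, and the two eigenvectors have the same energy.
\end{proof}

The path $\psi(g)$ is short. For any set of $k$ levels $q\ne p$, addition of angular momenta gives $\sum_q(1-W_{pq})\le k+1$. Writing decreasing weights as a positive combination of such sets gives the known star bound \cite{agm},
\begin{equation}
\sum_{q\le N}\frac{1-W_{pq}}{p-q}\le\sum_{q\le N}\frac1{p-q}+\frac1{p-N}\qquad(p>N).
\end{equation}
Summing over $p$ gives $V\le e_0+L$.

Let $\mathcal R\le2$ be the reduced resolvent of $Q(g)$ at its ground energy. Perturbation theory gives $\partial_g\psi=\mathcal RV\psi$ and $\partial_g\langle V\rangle=2\bra\psi V\mathcal RV\ket\psi$. Therefore $\|\partial_g\psi\|^2\le\partial_g\langle V\rangle$, and $\int_0^\infty\|\partial_g\psi\|^2dg\le L$.

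For $n$ equal steps in $g$, the sum in Eq.~\eqref{eq:zeno} is at most $gL/n$. A run thus needs $O(\kappa L)$ measurements, each with $J/\gamma=O(\kappa L)$.

\subsection{Total cost}

We perform $O(\ln(1/\varepsilon))$ runs in parallel and output the one whose last energy estimate is lowest. The last measurement commutes with the spectral projectors of the parent Hamiltonian. To compute the fidelity, we may therefore suppose that each run enters it in an eigenvector.

With probability at least $1-\varepsilon/4$, at least one run is in $\psi$. If all the last estimates are accurate to a quarter of the gap, the selected run is in $\psi$. It suffices to take $\epsilon$ in Lemma~\ref{lem:measure} inverse polynomial in $\kappa M/\varepsilon$. All measurements can be deferred, and the selection is done with controlled swaps.

Summed over one run, the ratios $J/\gamma$ total $O(L^4)$ for $G>0$ and $O(\kappa^2L^2)$ for $G<0$. Lemmas~\ref{lem:prep} and \ref{lem:measure} now give Eq.~\eqref{eq:cost}, with the logarithms absorbed in the exponential. This proves Theorem~\ref{thm:main}. The only numerical input is the solution of the two equations \eqref{eq:bcs} and the tables of Lemma~\ref{lem:prep}, which take polynomial classical time.

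The exponent of the gate count cannot be lowered. At half filling and $G\to\infty$, the ground state tends to a Dicke state in which every qubit is maximally mixed. An output qubit that no two-qubit gate touches then limits the fidelity to $1/2$. For fixed $\varepsilon<1/2$ and large $G$, at least $M/2$ two-qubit gates are required.

\section{Conclusions}

We have shown that the exact ground state of the pairing Hamiltonian can be prepared with almost linearly many gates and subpolynomial depth. Asymptotically, this is fewer gates than the heuristic pair-hopper circuit of Ref.~\cite{kes}, and fewer than Ref.~\cite{kds} uses for AGP alone. The result covers the weakly paired, crossover, superconducting and repulsive regimes. It also gives a rigorous reason to choose AGP as a reference: in the superconducting regime, its weight on the exact ground state does not decay with system size.

These statements are asymptotic, and the circuits are meant for error-corrected hardware. They use $M^{1+o(1)}$ ancillas, and the constant $C_0$ given by our proof is very large. We used equal level spacing in Lemma~\ref{lem:sep}. On the repulsive side the cost grows as $G^2$, up to subpolynomial factors. Natural next steps are to reach polylogarithmic depth, to find the sharp constant in Theorem~\ref{thm:overlap}, and to treat irregular levels and nonintegrable pairing interactions.

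\begin{thebibliography}{99}
\bibitem{richardson} R. W. Richardson, Phys. Lett. \textbf{3}, 277 (1963).
\bibitem{dps} J. Dukelsky, S. Pittel, and G. Sierra, Rev. Mod. Phys. \textbf{76}, 643 (2004).
\bibitem{henderson} T. M. Henderson and G. E. Scuseria, arXiv:2007.03671.
\bibitem{sandulescu} N. Sandulescu and G. F. Bertsch, arXiv:0808.3009.
\bibitem{dpe} J. Dukelsky, S. Pittel, and C. Esebbag, Phys. Rev. C \textbf{93}, 034313 (2016).
\bibitem{kes} A. Khamoshi, F. A. Evangelista, and G. E. Scuseria, \emph{Correlating AGP on a quantum computer}, arXiv:2008.06138.
\bibitem{kces} A. Khamoshi, G. P. Chen, F. A. Evangelista, and G. E. Scuseria, arXiv:2205.13420.
\bibitem{kds} A. Khamoshi, R. Dutta, and G. E. Scuseria, J. Phys. Chem. A \textbf{127}, 4005 (2023).
\bibitem{wbl} L.-A. Wu, M. S. Byrd, and D. A. Lidar, arXiv:quant-ph/0108110.
\bibitem{lacroix} E. A. Ruiz Guzman and D. Lacroix, arXiv:2111.13080.
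\bibitem{lutz} M. Lutz, L. Piroli, G. Styliaris, and J. I. Cirac, \emph{Adiabatic quantum state preparation in integrable models}, arXiv:2503.21741.
\bibitem{crs} M. C. Cambiaggio, A. M. F. Rivas, and M. Saraceno, Nucl. Phys. A \textbf{624}, 157 (1997).
\bibitem{quadratic} O. Babelon and D. Talalaev, J. Stat. Mech. P06013 (2007); A. Faribault, O. El Araby, C. Str\"ater, and V. Gritsev, Phys. Rev. B \textbf{83}, 235124 (2011); C. Dimo and A. Faribault, J. Phys. A \textbf{51}, 325202 (2018).
\bibitem{darroch} J. N. Darroch, Ann. Math. Statist. \textbf{35}, 1317 (1964).
\bibitem{be} A. B\"artschi and S. Eidenbenz, arXiv:2207.09998.
\bibitem{yz} P. Yuan and S. Zhang, Quantum \textbf{7}, 956 (2023), Theorem 1.
\bibitem{ss} A. Sch\"onhage and V. Strassen, Computing \textbf{7}, 281 (1971).
\bibitem{lstt} G. H. Low, Y. Su, Y. Tong, and M. C. Tran, arXiv:2211.09133.
\bibitem{suzuki} M. Suzuki, J. Math. Phys. \textbf{32}, 400 (1991).
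\bibitem{trotter} A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, Phys. Rev. X \textbf{11}, 011020 (2021).
\bibitem{zeno} A. M. Childs, E. Deotto, E. Farhi, J. Goldstone, S. Gutmann, and A. J. Landahl, Phys. Rev. A \textbf{66}, 032314 (2002).
\bibitem{bglw} S. Bravyi, D. Gosset, Y. Liu, and B. Wong, \emph{Efficient quantum algorithm for Heisenberg spin systems}, arXiv:2607.14401, Theorem 1.
\bibitem{rt} C. Rayudu and J. Takahashi, \emph{Spectral gap of Lee-Yang Hamiltonians}, arXiv:2607.10765.
\bibitem{mlm} W. Marshall, Proc. R. Soc. A \textbf{232}, 48 (1955); E. Lieb and D. Mattis, J. Math. Phys. \textbf{3}, 749 (1962).
\bibitem{vmk} D. A. Varshalovich, A. N. Moskalev, and V. K. Khersonskii, \emph{Quantum Theory of Angular Momentum} (World Scientific, 1988), Chap. 4.
\bibitem{agm} A. Anshu, D. Gosset, and K. Morenz, arXiv:2003.14394.
\end{thebibliography}

\end{document}
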